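\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\setlist[enumerate]{leftmargin=2em}
\setlist[itemize]{leftmargin=1.5em}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\rd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\one}{\mathbf 1}
\newcommand{\calK}{\mathcal K}
\newcommand{\calN}{\mathcal N}
\newcommand{\nrm}[1]{\Vert#1\Vert}

\begin{document}

\title{Fast filamentation and exponential gradient growth\\ near Hill's vortex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the axi-symmetric Euler equations without swirl near Hill's vortex. For any prescribed subexponential rate, we construct an arbitrarily small and localized perturbation, a patch with $C^\infty$ boundary, whose surface area and cross-sectional perimeter exceed that rate at all large times. With a $C^k$ boundary the growth is exponential. We also show that the vorticity gradient grows exponentially for every small, smooth, compactly supported, non-negative perturbation that does not vanish at the center. The rates obtained by Choi and Jeong were $t$ for the perimeter and $\sqrt t$ for the vorticity Hessian.
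\end{abstract}

\section{Introduction}

\subsection{Axi-symmetric Euler equations and Hill's spherical vortex}

A disturbed vortex ring tends to draw its vorticity out into thin filaments and sheets. This paper is about the speed of that process for the incompressible Euler equations
\[
\rd_t\omega+(u\cdot\nb)\omega=(\omega\cdot\nb)u,\qquad u=\nb\times(-\Delta)^{-1}\omega,\qquad x\in\R^3 .
\]
We work with axi-symmetric flows without swirl. In cylindrical coordinates $(r,\theta,z)$ their vorticity is $\omega=r\,\xi(t,r,z)\,e_\theta$, and the relative vorticity $\xi$ solves
\begin{equation}\label{eq:euler}
\rd_t\xi+u\cdot\nb\xi=0,\qquad u=\calK[\xi]:=\nb\times(-\Delta)^{-1}(r\xi e_\theta).
\end{equation}
Let $B(a)$ be the open ball of radius $a$ about the origin, and let $B=B(1)$. Hill's vortex \cite{Hill} is the datum $\xi_H=\one_B$. It generates the traveling wave
\[
\xi(t,x)=\xi_H(x-Wte_z),\qquad W=2/15 .
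\]
Choi \cite{Choi} proved that this wave is orbitally stable in the norm
\[
\nrm{\xi}_*:=\nrm{\xi}_{L^1}+\nrm{\xi}_{L^2}+\nrm{r^2\xi}_{L^1}.
\]
Choi and Jeong \cite{CJ} then showed that it nevertheless filaments. They found smooth patches arbitrarily close to $B$ whose diameter and cross-sectional perimeter grow at least like $t$. They also found smooth solutions near $\xi_H$ with $\nrm{\nb^2\omega(t)}_{L^\infty}\gtrsim\sqrt t$.

\subsection{Main results}

For a bounded axi-symmetric open set $A_0$, the solution with datum $\one_{A_0}$ is a patch $\one_{A(t)}$. We write $A_{cs}(t)$ for the cross-section of $A(t)$ in the $(r,z)$ half-plane. Area and perimeter are understood as Hausdorff measures of the boundary. The velocity is bounded, so the diameter of $A(t)$ cannot grow faster than linearly. Our first result says that its boundary can grow much faster.

\begin{mainthm}\label{thm:A}
Let $\delta>0$.
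\begin{enumerate}[label=\textup{(\Roman*)},leftmargin=2.5em]
\item Let $f:[0,\infty)\to[1,\infty)$ be any function with $t^{-1}\log f(t)\to0$ as $t\to\infty$. There is an axi-symmetric open set $A_0$, bounded by a $C^\infty$ embedded sphere and equal to $B$ outside $\{|x+e_z|<\delta\}$, such that for all sufficiently large $t$
\begin{equation}\label{eq:A}
\mathrm{area}(\rd A(t))\ge f(t),\qquad \mathrm{perim}(A_{cs}(t))\ge f(t),\qquad \mathrm{diam}(A(t))\ge (W-\delta)t .
\end{equation}
\item For each integer $k\ge2$, the same holds with a boundary of class $C^k$ and with $f(t)=e^{t/(150k)}$.
\end{enumerate}
\end{mainthm}

These sets satisfy $B(1-\delta)\subset A_0\subset B(1+\delta)$. Thus (I) contains Theorem A and Corollary 1.1 of \cite{CJ}, in the same class of data, and replaces the rate $t$ for the perimeter by, for instance, $\exp(t/\log(2+t))$. Growth of the surface area was not obtained in \cite{CJ}. It does not follow from growth of the diameter, because a long tail may be very thin. We do not obtain an exponential rate with a $C^\infty$ boundary, and we do not claim that $\rd A_0$ is $C^1$-close to the sphere.

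The patches in Theorem \ref{thm:A} are carefully selected. For smooth solutions no selection is needed.

\begin{mainthm}\label{thm:B}
For $M\ge1$ and $0<\kappa<1/10$, there is $\delta>0$ with the following property. Let $\xi_0\in C_c^\infty(\R^3)$ be axi-symmetric with $0\le\xi_0\le M$ and $\nrm{\xi_0-\xi_H}_*\le\delta$. Assume that
\begin{equation}\label{eq:axis-hyp}
\xi_0(z_1e_z)>0\quad\text{for some } z_1\ge-1+\kappa .
\end{equation}
Then for all $t\ge0$ and $1<p\le\infty$,
\begin{equation}\label{eq:B1}
\nrm{\nb\omega(t)}_{L^p}\ge c\,e^{(1-\frac1p)(3W-\kappa)t},\qquad \nrm{\nb^2\omega(t)}_{L^\infty}\ge c\,e^{(6W-3\kappa)t}.
\end{equation}
On the symmetry axis we have the two-sided bound
\begin{equation}\label{eq:B2}
c\,e^{(3W-\kappa)t}\le\sup_{z\in\R}|\rd_z\xi(t,ze_z)|\le C\,e^{(3W+\kappa)t}.
\end{equation}
The constants $c,C>0$ depend on $\xi_0$, $\kappa$ and $p$.
\end{mainthm}

Condition \eqref{eq:axis-hyp} is open and dense among the smooth data under consideration. It holds for all fine mollifications of $\xi_H$, and for the data used to prove \cite[Corollary 1.2]{CJ}. One should not expect to remove it altogether: Radu and Stevenson \cite{RS} approximate Hill's vortex by smooth traveling rings supported away from the axis.

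\subsection{Related works}

\noindent\textbf{Filamentation of vortex rings.} The tail behind a perturbed Hill's vortex was predicted by Moffatt and Moore \cite{MM}, computed by Pozrikidis \cite{Poz}, and established in \cite{CJ}, which is the work closest to ours. Guo, Jeong and Zhao \cite{GJZ} proved linear filamentation for a broad class of thin rings, again with the rate $\sqrt t$ for second derivatives of the vorticity.

\medskip
\noindent\textbf{Growth of patch boundaries.} For planar flows, perimeter growth was obtained on long time intervals in \cite{CJbulk} and for all times on a half cylinder in \cite{CJL}. In the whole plane it was obtained for all times by Drivas, Elgindi and Jeong \cite{DEJ} and, for a simply connected patch, by Brownfield \cite{Br}. All these lower bounds are linear in $t$. We know of no earlier smooth Euler patch whose boundary is proved to grow superpolynomially for all time.

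\medskip
\noindent\textbf{Growth of the vorticity and its gradient.} Double exponential gradient growth occurs at a solid boundary; see Kiselev and \v Sver\'ak \cite{KS} and, for axi-symmetric flows, Do \cite{Do}. On the two-dimensional torus we refer to Denisov \cite{Den} and Zlato\v s \cite{Zl}. In $\R^2$, the rate known for smooth compactly supported vorticity is superlinear, due to Jeong, Yao and Zhou \cite{JYZ}. Chen and Zhang \cite{CZ} reach subexponential rates with finite energy but without compact support, and a double exponential rate with infinite energy. Both papers use the saddle point of a stable dipole. For anti-parallel axi-symmetric flows in $\R^3$, the vorticity itself can grow at a polynomial rate \cite{EY,CFQ,DJMW}. To our knowledge, Theorem \ref{thm:B} gives the first all-time exponential growth of $\nb\omega$ for $C^\infty_c(\R^3)$ vorticity in the class without swirl.

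\medskip
\noindent\textbf{Volume growth in smooth dynamics.} A $C^k$ curve that oscillates across the stable manifold of a saddle can have its length grow like $e^{ct/k}$. This is the classical example behind the $1/k$ term in Yomdin's volume growth estimate \cite{Yom}, and we borrow the idea from there. In that setting the dynamics is given and smooth. Here it is generated by the curve itself, and the velocity has no uniform Lipschitz bound.

\subsection{Ideas of the proof}

\begin{itemize}
\item \textbf{Control of the strain on the axis.} The quantity $u^r/r$ is a first derivative of a five-dimensional Newtonian potential of $\xi$. Orbital stability therefore controls it in $L^\infty$, uniformly in time. As a result, both stagnation points of Hill's vortex remain hyperbolic for all times. The front one compresses the axis at a rate close to $3W$, and Theorem \ref{thm:B} follows by a volume argument in the spirit of \cite{Den,JYZ}.

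\item \textbf{Crossing the separatrix.} Near the rear stagnation point, a separatrix divides the particles that are left in the tail from those that run along the axis to the front. Each arc of $\rd A_0$ that crosses it is eventually spread into a sheet of fixed area. An arc of size $\rho^\mu$ at distance $\rho$ from the axis needs a time of order $\mu\log(1/\rho)$ for this. We fit about $1/\rho$ such arcs at every small dyadic distance $\rho$.

\item \textbf{Matching the boundary with its own separatrix.} A smooth surface can oscillate in this way only if it agrees with the separatrix to infinite order at the axis. But the separatrix depends on the entire future of the solution. The key step, Proposition \ref{prop:gain}, is a gain of regularity: if the initial boundary agrees with the separatrix to order $\mu$, then the separatrix has a Taylor expansion of order $\mu+\frac12$. The oscillations enter this estimate only through their amplitude. A fixed point argument then matches all Taylor coefficients at once.
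\end{itemize}

\subsection{Organization of the paper}

Section \ref{sec:prelim} collects known facts. Section \ref{sec:speed} treats the traveling speed and proves Theorem \ref{thm:B}. In Section \ref{sec:rear} we expand the separatrix, and in Section \ref{sec:patch} we prove Theorem \ref{thm:A}. Lebesgue norms are taken on $\R^3$ unless stated otherwise.

\section{Preliminaries}\label{sec:prelim}

\subsection{Axi-symmetric Biot--Savart law}

We use the classical five-dimensional form of the law (see e.g. \cite{AF}). Regard $\xi(r,z)$ as a function on $\R^4\times\R$, where $r$ is the norm of the first four coordinates, and set
\[
\varphi:=\Gamma*_{\R^5}\xi,\qquad \Gamma(y):=(8\pi^2)^{-1}|y|^{-3}.
\]
Then $-\Delta_{\R^5}\varphi=\xi$, the Stokes stream function is $r^2\varphi$, and
\begin{equation}\label{eq:V}
(u^r,u^z)=V[\varphi]:=(-r\rd_z\varphi,\ 2\varphi+r\rd_r\varphi).
\end{equation}
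Since $\nrm{\xi}_{L^1(\R^5)}=\pi\nrm{r^2\xi}_{L^1}$, the usual estimates for Newtonian potentials read
\begin{equation}\label{eq:pot}
\begin{gathered}
\nrm{\varphi}_{L^\infty}\le C\nrm{r^2\xi}_{L^1}^{2/5}\nrm{\xi}_{L^\infty}^{3/5},\qquad
\nrm{\nb\varphi}_{L^\infty}\le C\nrm{r^2\xi}_{L^1}^{1/5}\nrm{\xi}_{L^\infty}^{4/5},\\
[\nb\varphi]_{C^{3/4}}\le C\big(\nrm{r^2\xi}_{L^1}+\nrm{\xi}_{L^\infty}\big).
\end{gathered}
\end{equation}
We also need the inequality of Feng and \v Sver\'ak \cite[(1.23)]{FS}:
\begin{equation}\label{eq:FS}
\nrm{\calK[\xi]}_{L^\infty}\le C\nrm{r^2\xi}_{L^1}^{1/4}\nrm{\xi}_{L^1}^{1/4}\nrm{\xi}_{L^\infty}^{1/2}.
\end{equation}

\subsection{The flow of Hill's vortex}

The potential of $\xi_H$ is the $C^{1,1}$ function
\begin{equation}\label{eq:hill}
\varphi_H=\frac16-\frac{|x|^2}{10}\quad(|x|\le1),\qquad \varphi_H=\frac1{15|x|^3}\quad(|x|\ge1).
\end{equation}
In particular $|\nb\varphi_H|\le1/5$ and $\rd_z\varphi_H(0,\pm1)=\mp1/5$. The velocity $u_H=\calK[\xi_H]$ satisfies
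\begin{equation}\label{eq:hill-vel}
u_H^z-W=\tfrac15(1-z^2-2r^2)\quad(|x|\le1),\qquad u_H^z\le W|x|^{-3}\quad(|x|\ge1),
\end{equation}
as well as $|u^z_H(r,z)-u^z_H(0,z)|\le Cr^2$ and $\int_Bu_H^z\,dx=W|B|$.

\subsection{Orbital stability}

We call $\xi_0$ \emph{admissible} if it is axi-symmetric, non-negative, bounded and compactly supported.

\begin{theorem}[{\cite[Theorem 1.2]{Choi}}]\label{thm:stab}
For every $\varepsilon>0$ there is $\delta>0$ such that, if $\xi_0$ is admissible and $\nrm{\xi_0-\xi_H}_*\le\delta$, then
\[
\inf_{\sigma\in\R}\nrm{\xi(t,\cdot+\sigma e_z)-\xi_H}_*\le\varepsilon\quad\text{for all }t\ge0 .
\]
\end{theorem}

\subsection{Flow map}

We recall the following facts from \cite{UY,SR,Dan}; see also \cite[Section 2]{CJ}. An admissible datum generates a unique global solution of \eqref{eq:euler}, which is smooth if $\xi_0$ is smooth. The norms $\nrm{\xi}_{L^p}$ and $\nrm{r^2\xi}_{L^1}$ are conserved, so $u$ is uniformly bounded by \eqref{eq:FS}. On bounded time intervals, $u$ is log-Lipschitz in space, with a constant controlled by $\nrm{\xi_0}_{L^\infty}$ and the size of the support of $\xi_0$. Its flow $X(t,\cdot)$ consists of volume preserving homeomorphisms, leaves the axis invariant, and transports $\xi$. In particular $\xi\in C([0,\infty);L^1)$, and $\varphi,\nb\varphi$ are continuous in $(t,x)$.

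\begin{lemma}\label{lem:cont}
Let $\xi_0^n\le1$ be admissible data supported in $B(2)$, with $\xi_0^n\to\xi_0$ in $L^1$. Then $X^n\to X$ locally uniformly in $(t,x)$, and $\xi^n(t)\to\xi(t)$ in $L^1$ for every $t$.
\end{lemma}

\begin{proof}
On bounded time intervals the velocities are uniformly bounded and uniformly log-Lipschitz. Hence the flows and their inverses are equicontinuous. Along a subsequence they converge locally uniformly to a volume preserving flow $\tilde X$ and its inverse. Then $\xi^n(t)\to\xi_0\circ\tilde X(t)^{-1}$ in $L^1$, and the velocities converge uniformly in space by \eqref{eq:FS}. The limit solves \eqref{eq:euler}, so uniqueness gives $\tilde X=X$ and the convergence of the whole sequence.
\end{proof}

\section{Traveling speed of the perturbation}\label{sec:speed}

\subsection{Estimates on the shift}

We need a differentiable form of the speed estimate in \cite[Theorem B]{CJ}. Estimates of this kind are known; see \cite{JYZ} for the Lamb dipole and \cite{Sim} for pairs of Hill's vortices. We include a short proof.

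\begin{proposition}\label{prop:shift}
For $M\ge1$ and $\eta>0$ there is $\delta_0=\delta_0(M,\eta)\in(0,1)$ such that the following holds. If $\xi_0\le M$ is admissible and $\nrm{\xi_0-\xi_H}_*\le\delta_0$, then there is $\tau\in C^1([0,\infty))$ with $|\tau(0)|\le\eta$, $|\dot\tau-W|\le\eta$ and, for all $t\geq 0$,
\begin{equation}\label{eq:close}
\nrm{\xi(t,\cdot+\tau e_z)-\xi_H}_{L^1}+\nrm{\varphi(t,\cdot+\tau e_z)-\varphi_H}_{C^1}+\nrm{u(t,\cdot+\tau e_z)-u_H}_{L^\infty}\le\eta .
\end{equation}
\end{proposition}

\begin{proof}
Let $\varepsilon>0$ be small; constants may depend on $M$. If $\delta_0$ is small, Theorem \ref{thm:stab} provides $\sigma(t)$ with $\sigma(0)=0$ such that $\zeta_t:=\xi(t,\cdot+\sigma(t)e_z)-\xi_H$ satisfies $\nrm{\zeta_t}_*\le\varepsilon$. Fix $\vartheta\in C_c^\infty(\R^3)$ with $\vartheta=z$ on $B(3)$, and consider the $C^1$ function
\[
F(t,s):=\int\xi(t,x)\,\vartheta(x-se_z)\,dx .
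\]
For $|s-\sigma(t)|\le1$ we have $F=|B|(\sigma(t)-s)+O(\varepsilon)$ and $\rd_sF=-|B|+O(\varepsilon)$. Moreover
\[
\rd_tF=\int\xi\,u\cdot\nb\vartheta(\cdot-se_z)\,dx=\int_Bu_H^z\,dx+\int_B\calK[\zeta_t]^z\,dx+O(\varepsilon)=W|B|+O(\varepsilon),
\]
because the Biot--Savart kernel is locally integrable and thus $\int_B|\calK[\zeta_t]|\,dx\le C\nrm{r\zeta_t}_{L^1}\le C\varepsilon$.

So $F(t,\cdot)$ has exactly one zero $\tau(t)$ in $[\sigma(t)-1,\sigma(t)+1]$, and $|\tau-\sigma|\le C\varepsilon$. Since $\xi$ is continuous in $L^1$, we have $|\sigma(t')-\sigma(t)|\le C\varepsilon$ for $t'$ near $t$. Hence $\tau$ agrees locally with the branch of zeros given by the implicit function theorem, and $\dot\tau=-\rd_tF/\rd_sF=W+O(\varepsilon)$. Finally, \eqref{eq:close} follows from \eqref{eq:pot} and \eqref{eq:FS} when $\varepsilon$ is small.
\end{proof}

\subsection{Trajectories near the axis}

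We write $q:=z-\tau(t)$ for the height in the moving frame. For small $b>0$, the \emph{front box} is
\[
Q_+:=\{r\le b,\ |q-1|\le b\}.
\]

\begin{lemma}\label{lem:traj}
There are absolute constants $b_0,C_0>0$ such that, if $b\le b_0$ and $\eta\le b^2$, the trajectories of any solution in Proposition \ref{prop:shift} satisfy:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\dot r=-r\rd_z\varphi$, with $|\rd_z\varphi|\le\frac15+\eta\le\frac14$ everywhere;
\item $\dot q\ge b/10$ if $r\le b$ and $|q|\le1-b/2$;
\item $\dot q\le W(|q|^{-3}-1)+2\eta\le-b/10$ if $|q|\ge1+b/2$;
\item $-\rd_z\varphi\ge\lambda:=\frac15-C_0b\ge\frac16$ in $Q_+$.
\end{enumerate}
In particular, trajectories cross the top and bottom of $Q_+$ strictly inward, and its side $\{r=b\}$ strictly outward.
\end{lemma}

\begin{proof}
Items (a) and (d) follow from \eqref{eq:V}, \eqref{eq:hill} and \eqref{eq:close}. Next, $|\dot q-(u_H^z(r,q)-W)|\le2\eta$. By \eqref{eq:hill-vel}, $u_H^z-W$ is at least $b/5-Cb^2$ in the region of (b). In the region of (c) it is at most $W(|q|^{-3}-1)\le-b/5+Cb^2$.
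\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

\begin{proof}
Fix $b\le\min(b_0,\kappa)$ so small that $2\lambda\ge3W-\kappa$ and $2b^2\le\kappa$. Take $\eta=b^2$ and $\delta=\delta_0(M,\eta)$. All quantities to be bounded from below are positive and continuous in $t$, so it suffices to consider large times.
\begin{enumerate}
\item Let $\alpha:=\xi_0(z_1e_z)>0$, and choose $z_2>z_1$ with $\xi_0(z_2e_z)=0$. Let $q_1(t)<q_2(t)$ be the heights of these two particles. We have $q_1(0)\ge-1+b/2$. By Lemma \ref{lem:traj}(b) and (c), there is $t_0$ such that $|q_i(t)-1|\le b/2$ for $t\ge t_0$ and $i=1,2$.

On the axis $\rd_zu^z=2\rd_z\varphi$. Hence (d) gives $q_2-q_1\le be^{-2\lambda(t-t_0)}$, which proves the lower bound in \eqref{eq:B2}. The upper bound follows from $|\rd_zu^z|\le3W+2\eta$ on the axis.

\item For $t>t_0$, let $\Omega_t$ be the set of positions at time $t$ of the particles that lie in $Q_+$ throughout $[t_0,t]$. By (d), these particles had $r\le be^{-\lambda(t-t_0)}$ at time $t_0$. Since volume is preserved,
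\begin{equation}\label{eq:vol}
|\Omega_t|\le2\pi b^3e^{-2\lambda(t-t_0)} .
\end{equation}

\item Fix $0<\rho<b$ and consider the vertical segment $\{r=\rho,\ |q-1|\le b\}$ at time $t$. Follow each of its points $x$ backward until it reaches the top or bottom of $Q_+$, or until time $t_0$, whichever comes first. Let $\zeta(x)$ be its height $q$ at that moment. The side of $Q_+$ is not reached, since $r$ decreases backward in time. By transversality $\zeta$ is continuous, and it equals $1\pm b$ at the ends of the segment.

Hence there is a subsegment on which $q_1(t_0)\le\zeta\le q_2(t_0)$, with these two values attained at its endpoints. This subsegment lies in $\Omega_t$. At time $t_0$, its endpoints were within $be^{-\lambda(t-t_0)}$ of the two particles of step 1. So for large $t$, uniformly in $\rho$, the values of $\xi(t)$ at the endpoints differ by at least $\alpha/2$. Since $|\rd_z\omega|=r|\rd_z\xi|$, we obtain
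\[
\frac{\pi\alpha b^3}{3}=\int_0^b2\pi\rho^2\,\frac\alpha2\,d\rho\le\int_{\Omega_t}|\rd_z\omega(t)|\,dx\le\nrm{\nb\omega(t)}_{L^p}|\Omega_t|^{1-\frac1p}.
\]
Together with \eqref{eq:vol}, this is the first bound in \eqref{eq:B1}.

\item The velocity is bounded, so $\nrm{\omega(t)}_{L^\infty}\le C(1+t)$. The second bound in \eqref{eq:B1} now follows from $\nrm{\nb\omega}_{L^\infty}^2\le C\nrm{\omega}_{L^\infty}\nrm{\nb^2\omega}_{L^\infty}$. \qedhere
\end{enumerate}
\end{proof}

\section{Dynamics near the rear stagnation point}\label{sec:rear}

From now on $b\le\min(b_0,1/30)$ is a sufficiently small absolute constant and $\eta\le b^2$. All solutions are as in Proposition \ref{prop:shift} with $M=1$.

\subsection{The rear trajectory}

\begin{lemma}\label{lem:P}
There is exactly one trajectory $P(t)e_z$ on the axis with $|P(t)-\tau(t)+1|\le b$ for all $t\ge0$. It satisfies $|P(t)-\tau(t)+1|\le10\eta$. If the data converge as in Lemma \ref{lem:cont}, then $P^n\to P$ locally uniformly.
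\end{lemma}

\begin{proof}
On the axis, $\dot q=v(q)+e(t,q)$, where $v(q)=2\varphi_H(0,q)-W$ and $|e|,|\rd_qe|\le2\eta$. We have $v(-1)=0$, and $v'=\frac25+O(b)$ for $|q+1|\le b$. Two distinct trajectories in this interval therefore separate exponentially, which gives uniqueness.

At both ends of the interval $|q+1|\le10\eta$ the motion is strictly outward. The initial points leaving through the two ends form disjoint, non-empty, relatively open sets. So some point never leaves.

For the last claim, \eqref{eq:close} and Lemma \ref{lem:cont} give $\limsup_n|\tau^n(t)-\tau(t)|\le C\eta$ for each $t$. Any subsequential limit of $P^n$ is thus a trajectory of the limit solution with $|q+1|\le(10+C)\eta\le b$. By uniqueness it equals $P$.
\end{proof}

In the rest of this section, \emph{the coordinates $x=(r,z)$ are measured from $P(t)e_z$}. Define
\[
a(t):=\rd_z\varphi(t,0),\qquad \ell(t):=\exp\Big(-\int_0^ta\Big),\qquad R(t,x):=\varphi(t,x)-\varphi(t,0)-a(t)z .
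\]
Since $\dot P=2\varphi(t,0)$, trajectories solve
\begin{equation}\label{eq:ode}
\dot x=\mathbf v(t,x):=(-ar,\,2az)+V[R].
\end{equation}
By \eqref{eq:pot} and \eqref{eq:close}, with an absolute constant $C$,
\begin{equation}\label{eq:R}
|a-\tfrac15|\le\tfrac1{100},\qquad |R|+|x||\nb R|+|V[R]|\le C|x|^{7/4}.
\end{equation}
The \emph{rear box} is $Q:=\{r<b,\ |z|<b\}$.

\begin{lemma}\label{lem:box}
In $\overline Q$ the radius $r$ is non-increasing along trajectories, and $|z|$ is strictly increasing where $|z|=b$. If a trajectory lies in $\overline Q$ during $[t_1,t_2]$, then
\begin{equation}\label{eq:box}
\int_{t_1}^{t_2}|x|^{3/4}\,dt\le1,\qquad \frac12\,\frac{r(t_1)}{\ell(t_1)}\le\frac{r(t_2)}{\ell(t_2)}\le2\,\frac{r(t_1)}{\ell(t_1)} .
\end{equation}
A particle with $r\le b\ell(t)/4$ and $|z|<b$ at time $t$ has been in $Q$ throughout $[0,t]$.
\end{lemma}

\begin{proof}
For small $b$, \eqref{eq:ode} and \eqref{eq:R} give $\dot r\le-r/6$ in $\overline Q$, and $\frac d{dt}|z|\ge|z|/3$ in $\overline Q\cap\{|z|\ge r\}$. In particular the cone $\{|z|\ge r\}$ is forward invariant while the particle is in $\overline Q$. So $\max(r,|z|)$ first decays and then grows, both exponentially, and $\int|x|^{3/4}dt\le Cb^{3/4}$. As $\frac d{dt}\log(r/\ell)=-\rd_zR=O(|x|^{3/4})$, we get \eqref{eq:box}.

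For the last claim, follow the particle backward. It cannot reach $|z|=b$, where the motion is outward. By \eqref{eq:box} its radius stays at most $b/2$.
\end{proof}

Let $U^\pm\subset Q$ be the set of initial points whose trajectory first leaves $Q$ through $\{z=\pm b\}$. These exits are transversal, so $U^+$ and $U^-$ are open. For the same reason, Lemmas \ref{lem:cont} and \ref{lem:P} show that a point of $U^\pm$ remains in $U^\pm$ after a small change of the data. Points of $Q\setminus(U^+\cup U^-)$ stay in $Q$ forever; they form the separatrix.

We shall use the following form of Gronwall's inequality. Suppose that along a trajectory in $Q$ a $C^1$ function $D$ satisfies $|\dot D-2aD|\le C|x|^{3/4}|D|+\ell^{-2}E$ on $[0,t]$. Then
\begin{equation}\label{eq:gronwall}
|\ell(t)^2D(t)-\Theta D(0)|\le e^C\int_0^tE\,ds\qquad\text{for some }\Theta\in[e^{-C},e^C].
\end{equation}
Indeed, $\frac d{dt}(\ell^2D)=\theta\,\ell^2D+\tilde E$ with $|\theta|\le C|x|^{3/4}$ and $|\tilde E|\le E$, and \eqref{eq:box} bounds $\int|\theta|$.

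\subsection{Expansion of the separatrix}

The orders of expansion will be the non-integer numbers
\[
\mu_m:=\frac m2+\frac14,\qquad m=3,4,5,\dots
\]
For such an order $\mu$ we set $\gamma_\mu:=(\mu+2)/(\mu-1)>1$.

\begin{definition}\label{def:sep}
An \emph{approximate separatrix} of order $\mu$ with constant $\Lambda\ge1$ is a polynomial
\[
p(t,r)=\sum_{1\le j<\mu/2}p_j(t)r^{2j},\qquad p_j\in C^1([0,\infty)),
\]
with the following properties.
\begin{enumerate}[label=(S\arabic*),leftmargin=3em]
\item $|p_j(t)|\le\Lambda\,\ell(t)^{-\gamma_\mu(2j-1)}$ for all $t\ge0$.
\item For each $t$, the value of $(\rd_t+\mathbf v\cdot\nb)(z-p)$ at $z=p(t,r)$ is $O(r^\mu)$ as $r\to0$.
\item If a trajectory starts at $(r_0,z_0)$ and lies in $Q$ during $[0,t]$, then for some $\Theta\in[\Lambda^{-1},\Lambda]$,
\[
\big|\ell(t)^2\big(z(t)-p(t,r(t))\big)-\Theta\big(z_0-p(0,r_0)\big)\big|\le\Lambda r_0^\mu .
\]
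\end{enumerate}
\end{definition}

\begin{proposition}[Gain of half an order]\label{prop:gain}
\textup{(i)} The polynomial $p=0$ is an approximate separatrix of order $\mu_3=7/4$, with an absolute constant.

\textup{(ii)} Let $p$ be an approximate separatrix of order $\mu$ with constant $\Lambda$. Assume that, in $Q$,
\begin{equation}\label{eq:init-layer}
\xi_0=1\ \text{ where } z-p(0,r)>Nr^\mu,\qquad \xi_0=0\ \text{ where } z-p(0,r)<-Nr^\mu .
\end{equation}
Then there is an approximate separatrix $\bar p$ of order $\nu:=\mu+\frac12$, with $\bar p_j=p_j$ for $2j<\mu$. Its constant depends only on $\mu$, $\Lambda$ and $N$.
\end{proposition}

The proof uses a pointwise Schauder estimate at a point of an interface. Write $y=(y',y_5)\in\R^4\times\R$.

\begin{lemma}\label{lem:ell}
Let $\mu$ and $\nu=\mu+\frac12$ be as above, and let $N\ge1$. Let $g(y')=\sum_{1\le j<\mu/2}g_j|y'|^{2j}$ with $|g_j|\le N$, and put $d:=y_5-g(y')$. Let $S\in C^1(\{|y|<1\})$ be radial in $y'$, with $|S|\le N$, $S(0)=0$ and $\nb S(0)=0$. Suppose that
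\[
-\Delta S=\sigma\zeta,\qquad 0\le\zeta\le1,\qquad \zeta=\one_{\{d>0\}}\ \text{ outside the layer }\{|d|\le N|y'|^\mu\},
\]
where $\sigma\in[0,1]$ is a constant. Then there is a polynomial $\Pi$ in $|y'|^2$ and $y_5$, with coefficients bounded by $C$ and all monomials of degree in $[2,\nu)$, such that
\begin{equation}\label{eq:ell}
|S-\Pi|+|y||\nb(S-\Pi)|\le C|y|^\nu+C|y|\max(d,0)\qquad\text{for }|y|\le\tfrac12 .
\end{equation}
Here $C=C(\mu,N)$. The polynomial $\Pi$ is uniquely determined by \eqref{eq:ell}.
\end{lemma}

\begin{proof}
\begin{enumerate}
\item We first remove the jump across $\{d=0\}$. Fix an integer $J\ge\nu$. Set $\psi_0=\psi_1=0$, and define $\psi_{n+2}(y')$ for $0\le n<J$ by
\[
(n+2)(n+1)(1+|\nb g|^2)\psi_{n+2}=(n+1)(2\nb g\cdot\nb\psi_{n+1}+\psi_{n+1}\Delta g)-\Delta\psi_n-\delta_{n0}.
\]
These functions are smooth and radial, and their derivatives on $\{|y'|\le1\}$ are controlled by $\mu$ and $N$. The function $\Psi:=\sum_{n=2}^{J+1}\psi_nd^n$ satisfies $-\Delta\Psi=1+O(|d|^J)$. It vanishes to second order on $\{d=0\}$. Hence $\Psi_+:=\Psi\one_{\{d>0\}}$ is $C^{1,1}$ and $\Delta\Psi_+=\one_{\{d>0\}}\Delta\Psi$. Since $|d|\le C|y|$, we also have
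\[
|\Psi_+|+|y||\nb\Psi_+|\le C|y|\max(d,0).
\]
It remains to expand $\tilde S:=S-\sigma\Psi_+$. Its source $F:=-\Delta\tilde S$ satisfies $|F|\le C|y|^J+\one_{\{|d|\le N|y'|^\mu\}}$.

\item For dyadic $\rho\le1$, let $S_\rho:=\Gamma*(F\one_{\{\rho/2\le|y|<\rho\}})$. The part of the layer in $\{|y|<\rho\}$ meets each vertical line in a set of length at most $2N\rho^\mu$. Integrating first in the vertical direction, we find on all of $\R^5$ that
\begin{align*}
|S_\rho|&\le C\rho^{J+2}+C\int_{\{w\in\R^4:|w|\le\rho\}}\rho^\mu|w|^{-3}\,dw\le C\rho^{\mu+1},\\
|\nb S_\rho|&\le C\rho^{J+1}+C\int_{\{w\in\R^4:|w|\le\rho\}}\min\big(\rho^\mu|w|^{-4},|w|^{-3}\big)\,dw\le C\rho^\mu\log(2/\rho).
\end{align*}
Thus $|S_\rho|+\rho|\nb S_\rho|\le C\rho^\nu$.

\item Let $n:=\lfloor\nu\rfloor\ge2$. The function $S_\rho$ is harmonic in $\{|y|<\rho/2\}$. Let $\Pi_\rho$ be its Taylor polynomial of degree $n$ at the origin. Its coefficients of degree $i$ are $O(\rho^{\nu-i})$, and
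\[
|S_\rho-\Pi_\rho|+|y||\nb(S_\rho-\Pi_\rho)|\le C\rho^\nu\min\big((|y|/\rho)^{n+1},(|y|/\rho)^n\big).
\]
Since $n<\nu<n+1$, the coefficients are summable over $\rho$, and the right-hand sides sum to $C|y|^\nu$. The remainder $\tilde S-\sum_\rho S_\rho$ is bounded and harmonic in the unit ball. Adding its Taylor polynomial to $\sum_\rho\Pi_\rho$ gives $\Pi$.

All functions involved are radial in $y'$, and so is $\Pi$. It has no terms of degree $0$ or $1$, because $\tilde S(0)=0$ and $\nb\tilde S(0)=0$. Uniqueness holds because $\{d\le0\}$ contains the cone $\{y_5\le-|y'|\}$ near the origin. \qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gain}]
For (i), (S1) is empty and (S2) follows from \eqref{eq:R}. Moreover $|\dot z-2az|\le C|x|^{3/4}|z|+Cr^{7/4}$, and $r\le2\ell r_0$ by \eqref{eq:box}. So (S3) follows from \eqref{eq:gronwall}.

We turn to (ii). Constants now depend only on $\mu,\Lambda,N$. Put $\gamma:=\gamma_\mu$ and
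\[
L=L(t):=\tfrac b4\,\ell(t)^\gamma .
\]
The function $\ell^{s+2}L^{7/4-s}$ is a constant multiple of $\ell^{\alpha(s)}$, where $\alpha(s):=s+2-\gamma(s-\frac74)$ is decreasing in $s$. Since
\begin{equation}\label{eq:gamma}
\gamma(\nu-\tfrac74)\le\gamma(\mu-1)=\mu+2,
\end{equation}
we have
\begin{equation}\label{eq:alpha}
\alpha(s)\ge\tfrac12\qquad\text{for } s\le\nu .
\end{equation}

\begin{enumerate}
\item \emph{The vorticity at scale $L$.} Let $|x|\le L(t)$. By Lemma \ref{lem:box}, the particle at $x$ has been in $Q$ during $[0,t]$, and its initial radius satisfies $r_0\le2r/\ell$. Suppose that $\pm\ell^2(z-p(t,r))>\Lambda(N+1)r_0^\mu$. Then (S3) gives $\pm(z_0-p(0,r_0))>Nr_0^\mu$, so \eqref{eq:init-layer} determines the value of $\xi(t,x)$. As $\ell^{-2-\mu}=\ell^{\gamma(1-\mu)}$, we conclude that in $\{|x|\le L\}$
\[
\xi(t,x)=\one_{\{z>p(t,r)\}}\quad\text{unless}\quad |z-p(t,r)|\le CL(r/L)^\mu .
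\]

\item \emph{The velocity at scale $L$.} Apply Lemma \ref{lem:ell} with
\[
S(y)=L^{-7/4}R(t,Ly),\qquad g(y')=L^{-1}p(t,L|y'|),\qquad\sigma=L^{1/4},\qquad\zeta(y)=\xi(t,Ly).
\]
Its hypotheses hold by \eqref{eq:R}, (S1) and step 1. After scaling back, we obtain a polynomial $\Pi(t,x)$ in $r^2$ and $z$. It has only monomials of degree $i\in[2,\nu)$, with coefficients $O(L^{7/4-i})$, and for $|x|\le L/2$
\begin{equation}\label{eq:Vexp}
|V[R]-V[\Pi]|\le CL^{7/4}(|x|/L)^\nu+CL^{-1/4}|x|\,|z-p(t,r)| .
\end{equation}
The coefficients of $\Pi$ are continuous in $t$. Indeed, they are locally bounded, \eqref{eq:ell} passes to the limit along any sequence $t_n\to t$, and $\Pi$ is unique.

\item \emph{The new coefficients.} For a polynomial $g(r)=\sum_{1\le i<\nu/2}g_ir^{2i}$, define
\[
\calN[g]:=V^z[\Pi](r,g(r))-V^r[\Pi](r,g(r))\,g'(r)=\sum_{j\ge1}\calN_j[g]\,r^{2j}.
\]
Since $\Pi$ vanishes to second order at the origin, $\calN_j[g]$ depends only on $g_1,\dots,g_{j-1}$. By scaling, the bounds $|g_i|\le CL^{1-2i}$ imply $|\calN_j[g]|\le CL^{7/4-2j}$ for every $j$. By (S1), this applies to $g=p(t,\cdot)$.

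For $1\le j<\nu/2$ we now set
\[
\bar p_j(t):=-\ell(t)^{-2j-2}\int_t^\infty\ell(s)^{2j+2}\,\calN_j[p](s)\,ds .
\]
By \eqref{eq:alpha} the integral converges, and it is bounded by $C\ell(t)^{\alpha(2j)}$. Therefore
\begin{equation}\label{eq:pbar}
\dot{\bar p}_j=(2j+2)a\bar p_j+\calN_j[p],\qquad |\bar p_j|+|\dot{\bar p}_j|\le CL^{7/4-2j}.
\end{equation}
This gives (S1) at order $\nu$, since by \eqref{eq:gamma}
\[
\gamma\,\frac{2j-7/4}{2j-1}\le\gamma\,\frac{\nu-7/4}{\nu-1}\le\frac{\mu+2}{\nu-1}\le\gamma_\nu .
\]

Next we check that $\bar p_j=p_j$ for $2j<\mu$. By (S2) and \eqref{eq:Vexp}, the polynomial $\rd_tp-ar\rd_rp-2ap-\calN[p]$ is $O(r^\mu)$. So $p_j$ solves the same linear equation as $\bar p_j$, and $\ell^{2j+2}(p_j-\bar p_j)$ is constant. Now $\ell^{2j+2}\bar p_j\to0$ by construction. Also $\ell^{2j+2}p_j\to0$ by (S1), because $2j+2>\gamma(2j-1)$ for $2j<\mu$. So the constant is zero.

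There is at most one index with $\mu<2j<\nu$. Hence $\calN_j[\bar p]=\calN_j[p]$ for all $2j<\nu$. The residual
\[
\mathcal E:=\rd_t\bar p-ar\rd_r\bar p-2a\bar p-\calN[\bar p]
\]
thus contains only the terms of $-\calN[\bar p]$ of degree greater than $\nu$. For $r\le L$ we obtain
\begin{equation}\label{eq:res}
|\mathcal E|\le CL^{7/4}(r/L)^\nu,\qquad |\bar p-p|\le CL^{7/4}(r/L)^\mu .
\end{equation}

\item \emph{A differential inequality in all of $Q$.} Fix a smooth function $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Let
\[
h(t,r):=\bar p(t,r)\chi(2r/L),\qquad D:=z-h(t,r).
\]
By \eqref{eq:pbar}, for all $r\ge0$,
\begin{equation}\label{eq:h}
|h|+|\rd_th|+|r\rd_rh|\le CL^{7/4},\qquad |\rd_rh|\le C,\qquad |h|\le Cr,\qquad |h-\bar p|\le CL^{7/4}(r/L)^\nu .
\end{equation}
Write $\dot D=(\rd_t+\mathbf v\cdot\nb)D$. We claim that in $Q$
\begin{equation}\label{eq:diff}
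|\dot D-2aD|\le C|x|^{3/4}|D|+CL^{7/4}(r/L)^\nu .
\end{equation}
By \eqref{eq:ode},
\[
\dot D-2aD=V^z[R]-V^r[R]\,\rd_rh-(\rd_th-ar\rd_rh-2ah).
\]
If $|x|>L/2$, this is $O(|x|^{7/4})$ by \eqref{eq:R} and \eqref{eq:h}. If $|x|\le L/2$, then $h=\bar p$, and therefore
\[
|\dot D-2aD|\le|\mathcal E|+C\big|V[R]-V[\Pi]\big|(r,z)+C\big|V[\Pi](r,z)-V[\Pi](r,h)\big| .
\]
The last term is at most $CL^{-1/4}|x||D|\le C|x|^{3/4}|D|$. For the other two we use \eqref{eq:Vexp}, \eqref{eq:res} and $|z-p|\le|D|+|\bar p-p|$. In both cases we arrive at
\[
|\dot D-2aD|\le C|x|^{3/4}|D|+C\min\big(|x|^{7/4},\,L^{7/4}(|x|/L)^\nu\big).
\]
Note that $|x|\le Cr+|D|$. If $|D|\ge r$, the first entry of the minimum is at most $C|x|^{3/4}|D|$. If $|D|<r$, the second entry is at most $CL^{7/4}(r/L)^\nu$. This proves \eqref{eq:diff}.

\item \emph{Conclusion.} Evaluating \eqref{eq:diff} at $z=\bar p(t,r)$ for small $r$ gives (S2) at order $\nu$. Along a trajectory in $Q$, \eqref{eq:box} and \eqref{eq:alpha} give
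\[
\ell^2L^{7/4}(r/L)^\nu\le C\ell^{\alpha(\nu)}r_0^\nu\le C\ell^{1/2}r_0^\nu ,
\]
which is integrable in time. By \eqref{eq:gronwall}, (S3) holds at order $\nu$ with $h$ in place of $\bar p$. The same bound and the last estimate in \eqref{eq:h} show that $\ell^2|h-\bar p|\le Cr_0^\nu$ along the trajectory. So (S3) holds for $\bar p$ as well. \qedhere
\end{enumerate}
\end{proof}

\subsection{Arcs crossing the separatrix}

\begin{lemma}\label{lem:exit}
Let $p$ be an approximate separatrix of order $\mu$ with constant $\Lambda$. There is $K=K(\mu,\Lambda)\ge\Lambda$ such that every $(r_0,z_0)\in Q$ with
\[
0<r_0\le1/K,\qquad \pm(z_0-p(0,r_0))\ge Kr_0^\mu
\]
belongs to $U^\pm$ and leaves $Q$ by time $3\mu\log(1/r_0)$.
\end{lemma}

\begin{proof}
While the particle is in $Q$, (S1) and Lemma \ref{lem:box} give
\[
|p(t,r)|\le\mu\Lambda\big(r+\ell^{-2-\mu}r^\mu\big)\le\mu\Lambda\big(r_0+2^\mu\ell^{-2}r_0^\mu\big).
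\]
Hence, by (S3) and for large $K$,
\[
\pm z(t)\ge\ell^{-2}r_0^\mu\big(K/\Lambda-\Lambda-2^\mu\mu\Lambda\big)-\mu\Lambda r_0\ge e^{t/3}r_0^\mu-b/2 .
\]
This excludes an exit through $\{z=\mp b\}$. At $t=3\mu\log(1/r_0)$ the right-hand side exceeds $b$.
\end{proof}

\begin{lemma}\label{lem:sheet}
There is an absolute constant $r_*\in(0,b/2)$ with the following property. Let $I\subset Q\cap\{0<r\le r_*\}$ be an arc joining a point $x^+\in U^+$ to a point of $U^-$. Suppose that $x^+$ has radius $r_0$ and leaves $Q$ by time $3\mu\log(1/r_0)$, where $\mu\ge7/4$. Then for every $t\ge20\mu\log(1/r_0)$, the image of $I$ under the flow at time $t$ meets both $\{r\le b/2\}$ and $\{r=b\}$.
\end{lemma}

\begin{proof}
Set $T_0:=20/b$ and $r_*:=\frac b2e^{-T_0/4}$. Consider any $x\in U^+$ with radius $\rho\in(0,r_*]$, and let $t_1$ be its exit time from $Q$. At that time its radius is at most $r_*$, and $|q+1-b|\le10\eta\le b/2$. By Lemma \ref{lem:traj}(a) and (b), it enters $Q_+$ within a further time $T_0$, while $r\le b/2$. Its radius on entry is at least $\rho e^{-(t_1+T_0)/4}$. It then stays in $Q_+$, with $\dot r\ge r/6$, until $r=b$.

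Thus the first time $T(x)$ at which $r=b$ satisfies
\[
T(x)\le\tfrac52(t_1+T_0)+6\log(1/\rho).
\]
This crossing is transversal, so $T$ is continuous on $U^+\cap\{0<r\le r_*\}$. Since $T_0\le4\log(1/r_0)$, we have
\[
T(x^+)\le(\tfrac{15}2\mu+16)\log(1/r_0)\le20\mu\log(1/r_0).
\]

Starting from $x^+$, let $x^0$ be the first point of $I$ outside $U^+$. The sets $U^\pm$ are open and disjoint, so $x^0\notin U^-$. Hence $x^0$ stays in $Q$, with $r\le r_*$, for all times. By continuity of the flow, $T(x)\to\infty$ as $x\to x^0$ along the subarc from $x^+$ to $x^0$. So every $t\ge T(x^+)$ equals $T(x)$ for some $x\in I$. At time $t$, this particle has $r=b$, while $x^0$ has $r\le b/2$.
\end{proof}

\section{Patch solutions: proof of Theorem \ref{thm:A}}\label{sec:patch}

We return to the original coordinates, and prove (I) and (II) together. Put $m_*:=\infty$ in case (I) and $m_*:=4k$ in case (II). Fix $\eta\le b^2$ with $13\eta<\delta$, and let $\delta_0=\delta_0(1,\eta)$.

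\subsection{A family of initial patches}

Let $\chi$ be the cutoff used above. Fix $\beta\in C_c^\infty((\frac12,1))$ with $0\le\beta\le1$ and $\beta=1$ on $[\frac58,\frac78]$. We shall choose constants $K_m\ge1$ and radii $\rho_m=2^{-n_m}$, where $n_m$ are integers with $n_{m+1}\ge n_m+2$. In case (II) we set $n_{m_*+1}:=\infty$.

The parameter $c=(c_0,c_1,\dots)$ ranges over the compact convex set
\[
\mathcal C:=[-11\eta,11\eta]\times\prod_{1\le j\le m_*/4}[-K_{4j},K_{4j}],
\]
with the product topology. For $3\le m\le m_*$, define
\begin{align*}
w_m(r)&:=K_m\sum_{n_m\le n\le n_{m+1}-2}2^{-n\mu_m}\,\beta(2^nr)\sin(2\pi4^nr),\\
g_m(r)&:=c_{m/4}\,r^{m/2}\chi(r/\rho_m)+w_m(r),
\end{align*}
where the first term of $g_m$ is present only if $4$ divides $m$. The summands of $w_m$ have disjoint supports, contained in $\{2\rho_{m+1}<r<\rho_m\}$. The initial patch is
\begin{gather*}
A_0:=\{r<1,\ G(r)<z<\sqrt{1-r^2}\},\\
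G(r):=-\sqrt{1-r^2}\,\big(1-\chi(r/\rho_2)\big)+(c_0-1)\chi(r/\rho_2)+\sum_{3\le m\le m_*}g_m(r).
\end{gather*}
We also write $G_m(r):=c_0-1+\sum_{1\le j\le m/4}c_jr^{2j}$. Note that $j\le m/4$ is equivalent to $2j<\mu_m$.

The constants are chosen in the order $\Lambda_m\to K_m\to\rho_m\to N_m\to\Lambda_{m+1}$, as follows. To start, take $n_2\ge3$ so large that $2\rho_2\le\eta$ and $\nrm{\one_{\{r\le2\rho_2,\,|z|\le2\}}}_*\le\delta_0$. Let $\Lambda_3$ be the constant of Proposition \ref{prop:gain}(i). Given $\Lambda_m$, we proceed in three steps.

\begin{enumerate}
\item Let $K_m:=K(\mu_m,\Lambda_m)$ be the constant of Lemma \ref{lem:exit}.

\item Take $n_m\ge n_{m-1}+2$ so large that $\rho_m\le\min(r_*,1/K_m)$ and that, for every allowed value of $c_{m/4}$ and every later choice of $n_{m+1}$,
\begin{equation}\label{eq:gm}
|g_m(r)|\le2^{-m}\eta\,r^{\frac m2-\frac14},\qquad \nrm{g_m}_{C^{\lfloor m/4\rfloor}(\R^2)}\le2^{-m}.
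\end{equation}
This is possible for the following reasons. We have $|g_m|\le C_mK_mr^{m/2}$, and $g_m$ vanishes for $r\ge2\rho_m$. In $C^{\lfloor m/4\rfloor}(\R^2)$, the first term of $g_m$ has norm at most $C_mK_m\rho_m^{m/4}$, and the $n$-th summand of $w_m$ has norm at most $C_mK_m2^{-n/4}$.

In case (I) we also take $n_m$ so large that
\begin{equation}\label{eq:f}
f(t)\le\tfrac{b^2}8\,e^{t/(60\mu_m)}\qquad\text{for } t\ge n_m .
\end{equation}

\item Set $N_m:=2^{\mu_m}K_m+1+\big(1+\sum_{3\le i\le m}K_i\big)\rho_m^{-\mu_m}$. Let $\Lambda_{m+1}$ be the constant that Proposition \ref{prop:gain}(ii) produces from $\mu_m$, $\Lambda_m$ and $N_m$.
\end{enumerate}

By \eqref{eq:gm}, the boundary $\rd A_0$ is an embedded sphere, of class $C^\infty$ in case (I) and $C^k$ in case (II). We have $|G+1|\le12\eta$ for $r\le2\rho_2$, and $G=-\sqrt{1-r^2}$ elsewhere. So $A_0$ equals $B$ outside $\{|x+e_z|<\delta\}$, and $\nrm{\one_{A_0}-\xi_H}_*\le\delta_0$. Thus Section \ref{sec:rear} applies for every $c\in\mathcal C$. The map $c\mapsto\one_{A_0}$ is continuous into $L^1$. Furthermore,
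\begin{equation}\label{eq:Gm}
|G(r)-G_m(r)|\le N_mr^{\mu_m}\qquad\text{for } r\le b .
\end{equation}
Indeed, for $r\le\rho_m$ the difference equals $w_m+\sum_{i>m}g_i$, which is at most $(2^{\mu_m}K_m+1)r^{\mu_m}$ in absolute value by \eqref{eq:gm}. For $\rho_m\le r\le b$ it is bounded by $1+\sum_{i\le m}K_i$.

\subsection{Matching the boundary with the separatrix}

\begin{proposition}\label{prop:match}
There is $c\in\mathcal C$ whose solution has, for every integer $3\le m\le m_*$, an approximate separatrix $p^m$ of order $\mu_m$ with constant $\Lambda_m$ such that
\begin{equation}\label{eq:match}
G_m(r)=P(0)+p^m(0,r).
\end{equation}
\end{proposition}

\begin{proof}
\begin{enumerate}
\item We define sets $\mathcal C=Z_2\supset Z_3\supset\cdots$ inductively, so that $p^m$ is defined for $c\in Z_{m-1}$. Let $p^3:=0$. Given $p^m$, let $Z_m$ be the set of $c\in Z_{m-1}$ for which \eqref{eq:match} holds. At time $0$, the part of $A_0$ in the rear box is $\{z>G(r)\}$. So for $c\in Z_m$, \eqref{eq:Gm} gives the hypothesis \eqref{eq:init-layer} with $p=p^m$ and $N=N_m$. Proposition \ref{prop:gain}(ii) then provides $p^{m+1}$, with constant $\Lambda_{m+1}$.

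Set $\Phi_0(c):=P(0)+1$ on $\mathcal C$. For $j\ge1$, set $\Phi_j(c):=p_j^{4j}(0)$ on $Z_{4j-1}$. By Lemma \ref{lem:P} and (S1), we have $|\Phi_0|\le11\eta$ and $|\Phi_j|\le\Lambda_{4j}\le K_{4j}$. Since $p^{m+1}$ keeps the coefficients of $p^m$,
\begin{equation}\label{eq:Z}
Z_3=\{c_0=\Phi_0(c)\},\qquad Z_{4j}=\{c\in Z_{4j-1}:c_j=\Phi_j(c)\},
\end{equation}
and $Z_m=Z_{m-1}$ for all other $m$.

\item Each $\Phi_j$ is continuous on its domain. For $j=0$ this is Lemma \ref{lem:P}. Let $j\ge1$, and suppose that $c^n\to c$ in $Z_{4j-1}$ while $\Phi_j(c^n)\to\theta\ne\Phi_j(c)$. Say $\theta>\Phi_j(c)$; the other case is symmetric. In the coordinates of Section \ref{sec:rear}, consider the point
\[
x=\Big(r,\ \sum_{1\le i<j}c_ir^{2i}+\frac{\theta+\Phi_j(c)}2\,r^{2j}\Big).
\]
Since $\mu_{4j}>2j$, we can fix $r>0$ so small that Lemma \ref{lem:exit} gives $x\in U^+$ for the parameter $c$, and $x\in U^-$ for $c^n$ with $n$ large. This is impossible, because membership in $U^+$ persists under small changes of the data. As $\Phi_j$ is bounded, it is continuous.

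\item By \eqref{eq:Z} and induction, every $Z_m$ is closed. Use Tietze's theorem to extend each $\Phi_j$, $j\ge1$, to a continuous function $\mathcal C\to[-K_{4j},K_{4j}]$. Then $\Phi=(\Phi_0,\Phi_1,\dots)$ is a continuous map of $\mathcal C$ into itself. It has a fixed point $c$, by the Schauder--Tychonoff theorem. By \eqref{eq:Z} and induction, $c$ lies in every $Z_m$. \qedhere
\end{enumerate}
\end{proof}

\subsection{Growth of the boundary}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take the patch given by Proposition \ref{prop:match}. Call an integer $n$ \emph{active of level $m$} if $3\le m\le m_*$ and $n_m\le n\le n_{m+1}-2$. For such $n$, on the interval $2^{-n-1}<r<2^{-n}$, we have
\[
G(r)=P(0)+p^m(0,r)+K_m2^{-n\mu_m}\beta(2^nr)\sin(2\pi4^nr).
\]
This part of the graph of $G$ lies in the rear box, because $|G-P(0)|\le23\eta<b$ there.

The subinterval $\frac58\le2^nr\le\frac78$ contains $2^{n-2}$ full periods of the sine. By Lemma \ref{lem:exit}, the points of the graph where the sine equals $\pm1$ belong to $U^\pm$, and they leave the box by time $3\mu_m\log(1/r)$. We thus have $2^{n-2}$ disjoint arcs in the cross-section of $\rd A_0$ to which Lemma \ref{lem:sheet} applies. For every
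\[
t\ge t_n:=20\mu_m(n+1)\log2,
\]
their images are disjoint arcs in the cross-section of $\rd A(t)$, and each of them joins $\{r\le b/2\}$ to $\{r=b\}$.

Each such arc has length at least $b/2$. Its surface of revolution projects onto a set containing the annulus $\{b/2\le r\le b\}$, so it has area at least $3\pi b^2/4$. Consequently
\begin{equation}\label{eq:count}
\mathrm{area}(\rd A(t)),\ \mathrm{perim}(A_{cs}(t))\ \ge\ \tfrac{b^2}8\,2^n\qquad\text{for all } t\ge t_n .
\end{equation}

Given a large time $t$, let $n$ be the largest active integer with $t_n\le t$, and let $m$ be its level. The next active integer is at most $n+2$, and its level is at most $m+1$. Hence
\[
n_m\le t_n\le t<20\mu_{m+1}(n+3)\log2\le60\mu_m\,n\log2 .
\]
So the right-hand side of \eqref{eq:count} is at least $\frac{b^2}8e^{t/(60\mu_m)}$. In case (I), this is at least $f(t)$ by \eqref{eq:f}. In case (II), we have $m=4k$ for large $t$, and $60\mu_{4k}=120k+15<150k$. This proves the first two bounds in \eqref{eq:A}.

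Finally, pick a point of $\rd A_0$ in $U^-$. It leaves the rear box with $q\le-1-b/2$. By Lemma \ref{lem:traj}(c), its height satisfies $q(t)\to-\infty$, and then $\limsup_{t\to\infty}q(t)/t\le-W+2\eta$. On the other hand $G(0)=P(0)$, so $P(t)e_z\in\rd A(t)$, and the height $q$ of this point stays bounded. Therefore $\mathrm{diam}(A(t))\ge(W-\delta)t$ for all large $t$.
\end{proof}

\end{document}
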